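# Sharp Complexity Thresholds for Risk-Averse Selfish Routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a routing game with uncertain delays, risk-averse agents judge a path by a function of statistics such as the mean and the variance of its delay. For every such objective, we determine how well equilibria can be approximated in polynomial time. The threshold is the *distortion* of the objective, the smallest factor within which a linear function reproduces its ranking of paths. Above the threshold, the classical convex program for Wardrop equilibria succeeds. Below it, the problem is PPAD-hard, even if all agents have the same objective and each has only two paths. Hence, among objectives based on the mean and the variance, only the linear ones are tractable. For the mean-standard deviation objective with risk aversion $\gamma$ and coefficients of variation at most $\kappa$, the threshold is exactly $1+\gamma\kappa$, a factor attained by ignoring risk altogether. With a single source-sink pair the problem remains PPAD-hard but is easier to approximate: the factor $5/4+\varepsilon$ is always attainable, and the threshold is $1+\Theta(\gamma\kappa/(1+\gamma\kappa))$.

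## 1. Introduction

People who choose routes under uncertainty care about reliability as well as speed, and a planner who wants to predict congestion has to account for this. A model of such behavior is useful only if its predictions can be computed. For deterministic delays, Wardrop equilibria minimize a convex function (Beckmann et al., 1956), and traffic assignment has rested on this fact for seventy years. Risk-averse objectives usually fail to add up along a path, and then the argument no longer applies.

Nikolova and Stier-Moses (2015) measured the burden of risk aversion by its effect on social cost, and called for a systematic understanding of risk in network problems. We study its computational burden. Which attitudes to risk lead to equilibria that can be computed, and how closely can the others be approximated?

**Risk model.** Each edge has a random delay whose distribution depends on its load, and delays on different edges are independent. The mean $\ell$ and the variance $v$ therefore add up along a path. The two standard objectives are the *mean-variance* cost $\ell+\gamma v$ and the *mean-stdev* cost $\ell+\gamma\sqrt v$.

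The first is additive, so it gives an ordinary Wardrop model. The second has the more convincing interpretation: it is a travel time plus a safety buffer, and for Gaussian delays it is a quantile. Nikolova and Stier-Moses (2014) proved that mean-stdev equilibria exist when variances depend on the flow, and left the complexity of finding them open. We allow any monotone objective, subject to mild regularity conditions, of any fixed number of additive statistics.

### Our results

A flow is a *$\rho$-equilibrium* if no agent pays more than $\rho$ times the cost of her best path. A natural way to look for one is to replace the objective by a linear surrogate and solve the convex program. Our main result, Theorem 4.6, says that this method is optimal for every objective. If $\rho^*$ denotes the distortion of the objective, then $\rho$-equilibria can be found in polynomial time for $\rho>\rho^*$, and finding them is PPAD-hard for $1<\rho<\rho^*$. In particular, unless PPAD has polynomial-time algorithms, only linear objectives can be approximated arbitrarily well (Corollary 4.7).

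The proof starts from a finite witness that no good surrogate exists, which we call a *violation*. This is a list of pairs of routes, where the first route of each pair is much cheaper than the second, although the cheap routes together contain all the edges of the expensive ones. We turn any violation into an amplifier, through which a small flow controls a much larger one (Lemmas 4.1 and 4.2). We then place amplifiers in a network without creating unintended paths (Lemma 4.3) and use them to simulate circuits with feedback (Lemma 4.4 and Theorem 4.5).

Section 5 treats the mean-stdev objective when standard deviations are at most $\kappa$ times the means. Let $\chi=\gamma\kappa/(1+\gamma\kappa)$. Below, $c_0>0$ is an absolute constant.

| Networks | Polynomial time | PPAD-hard |
|---|---|---|
| General | $\rho\ge 1+\gamma\kappa$ | $1<\rho<1+\gamma\kappa$ |
| General, unbounded variability | | every constant $\rho>1$ |
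| One source-sink pair | $\rho>1+\chi/4$ | $1<\rho\le 1+c_0\chi$ |
| One pair, unbounded variability | $\rho>5/4$ | $1<\rho\le 1+c_0$ |

The algorithm in the first row simply outputs the risk-neutral equilibrium. In the last two rows we determine $\rho-1$ only up to a constant factor.

## 2. Related work

Traffic equilibria with nonadditive path costs go back at least to Gabriel and Bernstein (1997). Ordóñez and Stier-Moses (2010) studied risk-averse versions and solved them numerically by column generation. For the mean-stdev objective, Nikolova and Stier-Moses (2014) gave a convex program for variances that do not depend on the flow.

The inefficiency of these equilibria has received more attention than their complexity. Nikolova and Stier-Moses (2015) bounded the price of risk aversion, and showed that it equals $1+\gamma\kappa$ on series-parallel networks. Lianeas et al. (2019) and Kleer and Schäfer (2019) established tightness for the mean-variance objective on general single-commodity networks. Our notion of approximate equilibrium is the one studied by Christodoulou et al. (2011).

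Cominetti and Torrico (2016) singled out the *additively consistent* risk measures, for which route choice reduces to a standard shortest path problem. Corollary 4.7 is a computational converse. Our hardness results do not come from the difficulty of choosing a route, since mean-stdev paths admit a fully polynomial approximation scheme (Nikolova, 2010). That scheme approximates level curves by line segments, an idea we also use in Section 5.2.

The closest hardness result is due to Klimm and Warode (2020). Answering a question of Meunier and Pradeau (2019), they proved that exact Wardrop equilibria are PPAD-complete for two classes of agents with different affine edge costs. Griesbach et al. (2025) give a related result for commodity-specific costs that couple different edges. Those reductions use populations that disagree about costs. Our results hold when everyone has the same objective, and they identify the best approximation factor.

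We reduce from the Pure-Circuit problem of Deligkas et al. (2024), who used it to obtain tight thresholds for polymatrix and graphical games. Violations are an approximate form of the failures of *cancellation* that obstruct additive utility representations (Kraft et al., 1959; Scott, 1964). Lemma 4.3 uses a standard covering-graph construction, with the unique-path argument familiar from butterfly networks.

## 3. The Model

We are given a directed graph $G=(V,E)$ and a set of commodities. Commodity $i$ has a source $s_i$, a sink $t_i$ and a rational demand $d_i>0$, controlled by infinitesimal agents. A flow $f$ splits each demand among the $s_i$-$t_i$ paths, and $f_e$ is the resulting load on edge $e$.

Fix $m\ge2$. Each edge has a *profile* $w_e(f_e)\in\mathbb R^m_+$ of statistics that add up along paths, and we write $w_p(f)=\sum_{e\in p}w_e(f_e)$. Every coordinate of $w_e(\cdot)$ is continuous, nondecreasing and piecewise linear, with rational data. The main example is $w_e=(\ell_e,v_e)$. We call a vector $\langle c\rangle:=(c,0,\dots,0)$ *plain*; in the main example it is a deterministic delay $c$.

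**Definition 1.** An *objective* is a continuous nondecreasing function $F:\mathbb R^m_+\to\mathbb R_+$ such that $F(\langle c\rangle)=c$ and, for some constant $\beta$, $F(\lambda w)\le\lambda^\beta F(w)$ for all $w$ and all $\lambda\ge1$.

Both the mean-variance and the mean-stdev costs are objectives. We fix a finite family $\mathcal F$ of objectives, possibly a single one. Each commodity has an objective $F_i\in\mathcal F$ and assigns to path $p$ the cost $Q_p(f)=F_i(w_p(f))$.

**Definition 2.** A flow $f$ is a *$\rho$-equilibrium* if $Q_p(f)\le\rho\,Q_q(f)$ whenever $p$ and $q$ are paths of the same commodity and $f_p>0$.

Exact equilibria exist by the usual fixed-point argument, because path costs are continuous. The computational problem, for a fixed $\rho>1$, is to output a $\rho$-equilibrium as a list of paths with rational flows. All our algorithms rely on the following classical fact.

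**Lemma 3.1.** *Given a rational $a\in\mathbb R^m_+$, one can compute in polynomial time a flow in which every used path minimizes $a\cdot w_p(f)$ among the paths of its commodity.*

*Proof.* These flows are the minimizers of $\sum_e\int_0^{f_e}a\cdot w_e(y)\,dy$ (Beckmann et al., 1956). Use one variable for each edge and commodity, and one for each linear piece. This gives a convex quadratic program with rational data, which can be solved exactly in polynomial time (Kozlov et al., 1979). Decompose the solution into paths and discard cycles, which cannot increase the objective value. ∎

**Definition 3.** The *distortion* $\rho^*(\mathcal F)\in[1,\infty]$ is the infimum of the numbers $\rho\ge1$ for which some nonzero $a\in\mathbb R^m_+$ satisfies
$$a\cdot w'\le a\cdot w\ \Longrightarrow\ F(w')\le\rho F(w)\qquad\text{for all }F\in\mathcal F\text{ and }w,w'\in\mathbb R^m_+. \tag{1}$$

The next definition describes the obstruction to (1). A *bundle* $B$ is a finite multiset of rational vectors in $\mathbb R^m_+$, called *types*. We write $B(\tau)$ for the multiplicity of type $\tau$, and $F(B)$ for the value of $F$ at the sum of the members of $B$.

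**Definition 4.** A *$\rho$-trade* is a triple $(F,B,B')$ with $F\in\mathcal F$ and $F(B')>\rho F(B)$. We call $B$ *preferred* and $B'$ *rejected*. A *$\rho$-violation* is a nonempty finite list of $\rho$-trades in which every type occurs at least as often in the preferred bundles, taken together, as in the rejected ones.

**Example 3.2.** Let $F=\ell+\sqrt v$, and consider the safe type $(1,0)$ and the risky type $(0,1)$. Let $k>\rho$ be an integer. One safe edge costs $1$, while $k^2$ risky edges cost $k$. On a longer trip, $k^6$ risky edges cost $k^3$, while $k^4$ safe edges cost $k^4$. Take $k^4$ copies of the first trade and one of the second. Each side then contains $k^4$ safe and $k^6$ risky edges, so this is a $\rho$-violation.

**Remark 3.3.** By Theorem 4.5, the example rules out every constant approximation factor for the mean-stdev objective. This is why we bound the variability of delays in Section 5.

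## 4. Equilibria under General Objectives

We first show that every violation implies hardness, and then that the convex program succeeds beyond the range where violations exist.

### 4.1 A lower bound from violations

An instance of Pure-Circuit is a set of nodes and gates, where each node is the output of exactly one gate. Cycles are allowed. A solution gives each node a value in $\{0,1,\bot\}$ subject to the following rules, in which $0$ and $1$ are called *pure*.

- A NOR gate has two inputs and one output. The output is $1$ if both inputs are $0$, and it is $0$ if at least one input is $1$.
- A PURIFY gate has one input and two outputs. At least one output is pure, and both outputs equal the input if the input is pure.

Finding a solution is PPAD-complete (Deligkas et al., 2024, Theorem 2.1).

We split each NOR gate into an OR gate followed by a NOT gate, with the analogous rules. We also insert binary trees of COPY gates, which must reproduce pure inputs, so that each node feeds either a single gate or two COPY gates. A solution of the new circuit restricts to a solution of the original. A *wire* is a pair consisting of an input and an output of the same gate. Each node now has at most two incoming and two outgoing wires.

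We will transmit signals through shared edges. One group of agents can dictate the state of an edge only if it outweighs the group that responds to it. Demands therefore tend to shrink along a chain of influence, which prevents the chain from closing into a cycle. A violation lets us make them grow instead.

Fix $\rho\ge1$, a $\rho$-violation with set of types $T_0$, and any objective $F_0\in\mathcal F$. All constants below depend only on these data. For a list of trades, let $\mathrm{out}(\tau)$ and $\mathrm{in}(\tau)$ count the occurrences of $\tau$ in the preferred and in the rejected bundles, respectively.

**Lemma 4.1.** *There are a rational $\varepsilon>0$ and a list of $\rho$-trades $(F_i,B_i,B_i')$ with set of types $T=T_0\cup\{\langle\varepsilon\rangle\}$ such that $\mathrm{out}(\tau)>\mathrm{in}(\tau)$ for all $\tau\in T$.*

*Proof.* By continuity, we can choose $\langle\varepsilon\rangle\notin T_0$ so small that every trade of the violation remains a $\rho$-trade when $\langle\varepsilon\rangle$ is added to its preferred bundle. Choose an integer $N$ with $N\varepsilon>\rho F_0(T_0)$. Take $N+1$ copies of each modified trade. Add one trade for $F_0$ that prefers the bundle $T_0$ to $N$ copies of $\langle\varepsilon\rangle$. This last trade gives each type of $T_0$ a surplus, and $\mathrm{out}(\langle\varepsilon\rangle)\ge N+1>\mathrm{in}(\langle\varepsilon\rangle)$. ∎

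**The amplifier.** The amplifier consists of *cells*, which will become commodities, and *resources*, which will become edges. Each resource has a type. Each cell has a demand, a set of resources that it *reads*, and a set that it *drives*. Choose the following constants in order:

- a rational $g>1$ with $\mathrm{out}(\tau)>g\cdot\mathrm{in}(\tau)$ for all $\tau\in T$;
- an integer $\Lambda>2\rho$ with $\Lambda>\rho F_0(\tau)$ for all $\tau\in T$;
- an integer $n$ with $n\varepsilon>\rho\Lambda^6$ that is at least every multiplicity $B_i(\tau)$ and $B'_i(\tau)$;
- $D=\max_\tau \mathrm{out}(\tau)$ and $D'=2n|T|D$;
- an odd integer $k$ with $g^k>8D'$.

The resources are an *entry port* of type $\langle\Lambda\rangle$, an *exit port* of type $\langle\Lambda^6\rangle$, and a resource $(j,\tau,c)$ of type $\tau$ for all $0\le j\le k$, $\tau\in T$ and $c\in\mathbb Z_n$. The cells form $k+4$ consecutive layers:

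| Layer | Cells | Demand | Reads | Drives |
|---|---|---|---|---|
| sensor | one | $D'$ | | entry port |
| spreaders | one per $(\tau,c)$ | $D$ | entry port | $(0,\tau,c)$ |
| core $j$, for $1\le j\le k$ | one per trade $i$ and $c\in\mathbb Z_n$ | $g^j$ | $(j-1,\tau,c+h)$ for $\tau\in T$, $1\le h\le B_i'(\tau)$ | $(j,\tau,c+h)$ for $\tau\in T$, $1\le h\le B_i(\tau)$ |
| collector | one | $g^k/2$ | all $(k,\tau,c)$ | exit port |
| actuator | one | $g^k/4$ | exit port | |

A core cell for trade $i$ has objective $F_i$, and all other cells have objective $F_0$. Let $W_r$ and $R_r$ be the total demands of the cells that drive and that read resource $r$.

**Lemma 4.2.** *Every resource satisfies $W_r>R_r$. For every cell other than the sensor, the types it drives and the types it reads are the preferred and the rejected bundle of a $\rho$-trade for its objective. Here the actuator is regarded as driving one resource of type $\langle\Lambda^5\rangle$.*

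*Proof.* For $j\ge1$, resource $(j,\tau,c)$ has $W_r=g^j\,\mathrm{out}(\tau)$, and for $j=0$ it has $W_r=D\ge \mathrm{out}(\tau)$. For $j<k$ it has $R_r=g^{j+1}\,\mathrm{in}(\tau)$, and for $j=k$ it has $R_r=g^k/2$. In all cases $W_r>R_r$. Both ports have $W_r=2R_r$.

The second claim holds for core cells by construction, and for the spreaders and the actuator by the choice of $\Lambda$. The collector reads $n$ resources of type $\langle\varepsilon\rangle$, among others, and $n\varepsilon>\rho\Lambda^6$. ∎

**The network.** If commodities shared edges exactly as cells share resources, agents could switch between each other's routes. We prevent this by taking many copies. Number the resources $1,\dots,J$ with the two ports first, and identify the cells with the elements of $\mathbb Z_A$, where $A$ is their number. Let $U=\mathbb Z_A^J$, with unit vectors $\mathbf e_1,\dots,\mathbf e_J$. For $u\in U$, the copy $(a,u)$ of cell $a$ uses the copy
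$$(r,\;u+a\,\mathbf e_r)$$
of each resource $r$ that $a$ reads or drives. Each copy of $r$ is then used by exactly one copy of each cell that uses $r$, so the totals $W_r$ and $R_r$ are unchanged.

The network has one edge for each node of the circuit, called its *hub*. A hub has type $\langle\Lambda^5\rangle$, and we assign it the values $R=2|U|D'$ and $W=|U|g^k/4$. Note that $W>R$.

Each wire receives its own amplifier with all its copies. Every resource copy becomes two edges, one on *rail* $0$ and one on *rail* $1$. Every cell copy becomes a commodity with its own source and sink, and with one *route* on each rail. The route visits the commodity's resources on that rail in increasing order of their numbers. Three kinds of routes first visit one additional edge:

- The rail-$0$ route of a sensor visits the hub of the wire's input node.
- The rail-$1$ route of a sensor visits a private *bias edge* with constant profile $\langle\Lambda^b\rangle$. Here $b=4$ for the second wire of a PURIFY gate, and $b=2$ for all other wires.
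- One route of an actuator visits the hub of the wire's output node. It is the rail-$0$ route for the wire of a NOT gate, and the rail-$1$ route otherwise.

The edges introduced so far have pairwise distinct endpoints. Each route joins its source, its edges and its sink by private directed *links*. The first link of a route has constant profile $\langle\eta\rangle$, and all other links have profile zero.

The rational constant $\eta\in(0,1)$ is chosen so small that $(1-\eta)W>R$ for all resources and hubs, and that
$$F(B')>\rho F(B\cup\{\langle\eta\rangle\})+\eta,\qquad \Lambda^{j+1}>\rho(2\Lambda^j+\eta)+\eta \tag{2}$$
for all trades of Lemma 4.2 and all $1\le j\le4$. This is possible because these finitely many strict inequalities hold at $\eta=0$.

Finally, a resource edge or hub of type $\tau$ has profile zero at loads up to $R$, where we call it *empty*. It has profile $\tau$ at loads from $(1-\eta)W$ on, where we call it *full*. In between, the profile moves linearly from zero to $\langle\tau_1\rangle$ over the first half of the interval, and from $\langle\tau_1\rangle$ to $\tau$ over the second half.

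**Lemma 4.3.** *The only paths from the source of a commodity to its sink are its two routes.*

*Proof.* No link enters a source. Every link into a hub or bias edge starts at a source. Since a cell uses at most one port, every link into a port starts at a source, a hub or a bias edge.

Consider first a sensor or an actuator. A path to its sink ends with its own link out of a port edge. The links that other commodities have into that edge start at their sources, so the path enters the port by the commodity's own link. If that link leaves a hub or a bias edge, the path must have entered that edge directly from its source. The path is therefore a route.

Now consider any other commodity $(a,u)$. Its first link enters a resource edge. From then on the path stays on the same wire and rail, and visits resources $r_1<\dots<r_L$. Let its links belong to the commodities $(a_0,u_0),\dots,(a_L,u_L)$, where the first and the last equal $(a,u)$. Consecutive commodities share a copy of $r_h$, so $u_h-u_{h-1}=(a_{h-1}-a_h)\,\mathbf e_{r_h}$. Summing,
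$$0=u_L-u_0=\sum_{h=1}^L(a_{h-1}-a_h)\,\mathbf e_{r_h}.$$
The $r_h$ are distinct, so $a_{h-1}=a_h$ for all $h$, and then also $u_{h-1}=u_h$. All links thus belong to $(a,u)$. ∎

Call a flow *stable* if each commodity $i$ sends between $(1-\eta)d_i$ and $d_i$ units, and every used route $p$ satisfies $Q_p\le\rho Q_q+\eta$, where $q$ is the other route. Every $\rho$-equilibrium is stable. Section 5.2 will need the extra slack.

**Lemma 4.4.** *In a stable flow, consider a wire with bias $\Lambda^b$ whose input hub has profile $\langle H\rangle$. If $H\le\Lambda^{b-1}$, all its actuators use only rail $0$. If $H\ge\Lambda^{b+1}$, they use only rail $1$.*

*Proof.* The rail-$0$ route of a sensor costs between $H$ and $H+\Lambda+\eta$. Its rail-$1$ route costs between $\Lambda^b$ and $\Lambda^b+\Lambda+\eta$. By the second inequality in (2), the claim holds for the sensors.

Suppose that all commodities of some layer use only rail $\alpha$. Each resource they drive is full on rail $\alpha$. It is empty on rail $1-\alpha$, where only its readers can use it.

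Take a commodity of the next layer, with trade $(F,B,B')$ from Lemma 4.2. Its route on rail $\alpha$ costs at least $F(B')$. Its other route costs at most $F(B\cup\{\langle\eta\rangle\})$, because no profile ever exceeds its type. By (2), it uses only rail $1-\alpha$.

The rail therefore changes $k+3$ times between the sensors and the actuators, and $k+3$ is even. ∎

**Theorem 4.5.** *Given a $\rho$-violation, the construction above is a polynomial-time map from Pure-Circuit to routing instances with the following properties.*

*(a) The network is acyclic, with bounded degrees and bounded path lengths. Each commodity has exactly two paths. Demands and edge profiles come from a fixed finite list, and the profiles are bounded.*

*(b) At every load, each edge profile is plain or has the form $(\tau_1,\theta\tau_2,\dots,\theta\tau_m)$ with $\tau\in T_0$ and $\theta\in[0,1]$.*

*(c) A solution of the circuit can be computed in polynomial time from any stable flow.*

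*In particular, computing a $\rho$-equilibrium is PPAD-hard.*

*Proof.* The amplifier and the set $U$ have constant size, so (a) and (b) follow from the construction and Lemma 4.3.

For (c), give a node the value $0$ if its hub is empty, $1$ if it is full, and $\bot$ otherwise. A hub is full when all actuators of some incoming wire use only their route through it. It is empty when no actuator uses it, since the sensors of its at most two outgoing wires contribute at most $2|U|D'$.

By Lemma 4.4, a pure input value places the actuators of each outgoing wire on the rail with the same number. This verifies the COPY, NOT and OR gates, as well as PURIFY gates with a pure input.

For an arbitrary PURIFY gate, let $\langle H\rangle$ be the profile of its input hub. If $H\ge\Lambda^3$, the wire with $b=2$ uses rail $1$, and the first output is $1$. If $H\le\Lambda^3$, the wire with $b=4$ uses rail $0$, and the second output is $0$. ∎

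For $\rho>1$, this hardness is not caused by the need to write down irrational numbers. All path costs lie between $\eta$ and a constant, and each depends on boundedly many path flows. Rounding an exact equilibrium to a fine constant grid, while keeping unused paths unused, therefore gives a $\rho$-equilibrium.

### 4.2 A matching upper bound

We can now identify the threshold for every family of objectives.

**Theorem 4.6.** *Let $\mathcal F$ be a finite family of objectives and let $\rho>1$. If $\rho>\rho^*(\mathcal F)$, a $\rho$-equilibrium can be computed in polynomial time. If $\rho<\rho^*(\mathcal F)$, computing one is PPAD-hard, even when every commodity has two paths.*

*Proof.* Let $\rho>\rho^*$. Choose $a$ satisfying (1) with some factor $\rho'<\rho$. Choose $\lambda>1$ with $\rho'\lambda^\beta\le\rho$, where $\beta$ is valid for all of $\mathcal F$, and a rational vector $\hat a$ with $a\le\hat a\le\lambda a$. Apply Lemma 3.1 to $\hat a$. For a used path $p$ and an alternative $q$,
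$$a\cdot w_p\le\hat a\cdot w_p\le\hat a\cdot w_q\le a\cdot(\lambda w_q).$$
Hence $F(w_p)\le\rho'F(\lambda w_q)\le\rho F(w_q)$ for the objective $F$ of their commodity.

Now let $\rho<\rho^*$. For each $a$ in the unit simplex of $\mathbb R^m$, there are $F,w,w'$ with $a\cdot w'\le a\cdot w$ and $F(w')>\rho F(w)$. By continuity, we may increase $w$ slightly in all coordinates and perturb $w'$, so that both vectors are rational and $a\cdot(w-w')>0$.

This strict inequality persists in a neighborhood of $a$. By compactness, there are finitely many such triples $(F_i,w_i,w_i')$ with
$$\min_a\max_i\ a\cdot(w_i-w_i')>0.$$
The minimax theorem gives weights $y_i\ge0$ for which $\sum_i y_i(w_i-w'_i)$ is positive in every coordinate. We may take the weights rational, and then integral.

Let $N$ be a common denominator of all $w_i$ and $w'_i$. Write each of these vectors as a bundle of coordinate vectors of length $1/N$, and repeat the $i$-th trade $y_i$ times. The result is a $\rho$-violation, so Theorem 4.5 applies. ∎

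**Corollary 4.7.** *If an objective $F$ is not linear, then computing a $\rho$-equilibrium with $\mathcal F=\{F\}$ is PPAD-hard for some constant $\rho>1$. Among functions of the mean and the variance, this applies to every objective other than $\ell+\gamma v$ with $\gamma\ge0$.*

*Proof.* Suppose that $\rho^*=1$. Take vectors in the unit simplex that satisfy (1) with factors tending to $1$, and let $a$ be a limit point. Then $a\cdot w'<a\cdot w$ implies $F(w')\le F(w)$. By continuity, so does $a\cdot w'\le a\cdot w$. Thus $F(w)$ depends only on $a\cdot w$. Since $F(\langle c\rangle)=c$, we get $a_1>0$ and $F(w)=a\cdot w/a_1$. A nonlinear objective therefore has $\rho^*>1$. ∎

As another illustration, consider robust agents who minimize their worst delay over $m$ scenarios, so that $F(w)=\max_jw_j$. Their threshold is exactly $m$. Equal weights satisfy (1) with factor $m$. Conversely, any $a$ in the unit simplex has a coordinate $a_j\le1/m$, and we can compare $w=(1,\dots,1)$ with $m$ times the $j$-th unit vector.

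## 5. Measuring Risk by the Standard Deviation

In this section all agents have the objective $F(\ell,v)=\ell+\gamma\sqrt v$, with a rational $\gamma>0$. An instance has *variability at most $\kappa$*, for a rational $\kappa>0$, if $\sqrt{v_e(x)}\le\kappa\,\ell_e(x)$ for all edges and loads. Since $\sqrt{v_p}\le\sum_{e\in p}\sqrt{v_e}$, every path then satisfies
$$\sqrt{v_p}\le\kappa\,\ell_p. \tag{3}$$

### 5.1 General networks

An agent on a short trip feels the full risk of an edge. On a long trip, the risk of the same edge is diversified away. A chain of trades across many scales exploits the whole difference.

**Theorem 5.1.** *On instances with variability at most $\kappa$, a $(1+\gamma\kappa)$-equilibrium can be computed in polynomial time. For every $1<\rho<1+\gamma\kappa$, computing a $\rho$-equilibrium is PPAD-hard.*

*Proof.* Compute a risk-neutral equilibrium by Lemma 3.1. For a used path $p$ and an alternative $q$, inequality (3) gives
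$$Q_p\le(1+\gamma\kappa)\ell_p\le(1+\gamma\kappa)\ell_q\le(1+\gamma\kappa)Q_q.$$

For the lower bound, choose integers $N$ and then $L$ so large that
$$\rho\bigl(N+1+\gamma\kappa\sqrt{N+1}\bigr)<(1+\gamma\kappa)N,\qquad (1+1/N)^L>\rho(1+\gamma\kappa).$$
Let $\tau^{(j)}=(N^{-j},\kappa^2N^{-2j})$ for $0\le j\le L$. A bundle of $h$ copies of $\tau^{(j)}$ costs $N^{-j}(h+\gamma\kappa\sqrt h)$.

By the first inequality, preferring $N+1$ copies of $\tau^{(j+1)}$ to one copy of $\tau^{(j)}$ is a $\rho$-trade. Include it $(N+1)^j$ times, for each $0\le j<L$. By the second inequality, preferring one copy of $\tau^{(0)}$ to $(N+1)^L$ copies of $\tau^{(L)}$ is also a $\rho$-trade. Include it once.

Each type $\tau^{(j)}$ now occurs exactly $(N+1)^j$ times on each side, so we have a $\rho$-violation. By Theorem 4.5(b), the resulting hard instances have variability at most $\kappa$. ∎

### 5.2 Networks with a single source-sink pair

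When all agents travel from $s$ to $t$, they face costs on a common scale, and a linear surrogate can be tuned to that scale. Let $d$ be the demand and let $\chi=\gamma\kappa/(1+\gamma\kappa)$. If the variability is unbounded, set $\chi=1$.

**Theorem 5.2.** *With a single source-sink pair, a $(1+\chi/4+\varepsilon)$-equilibrium can be computed in time polynomial in the input size and in $\log(1/\varepsilon)$.*

*Proof.* For $Z>0$, consider the additive edge costs $c^Z_e=\ell_e+\gamma^2v_e/(\chi Z)$. Let $M(Z)$ be the cost of a shortest path at their Wardrop equilibrium, which Lemma 3.1 computes.

Suppose first that
$$Z\le M(Z)\le(1+\varepsilon)Z. \tag{4}$$
Write $u_p=\gamma\sqrt{v_p}$, so that $Q_p=\ell_p+u_p$ and $c^Z_p=\ell_p+u_p^2/(\chi Z)$. Every path has $Q_p\ge Z$. Indeed, if $u_p\le\chi Z$, then $Q_p\ge c^Z_p\ge Z$. Otherwise $Q_p\ge u_p/\chi>Z$, by (3) or because $\chi=1$. On the other hand, a used path has
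$$Q_p=M(Z)+u_p-\frac{u_p^2}{\chi Z}\le(1+\varepsilon)Z+\frac{\chi Z}{4}.$$
It therefore suffices to find $Z$ satisfying (4).

Let $\Phi$ be the optimal value of the program in Lemma 3.1 for the costs $\ell_e+v_e$. If $\Phi=0$, its minimizer uses only paths of cost zero and is an exact equilibrium. Otherwise set
$$Z_-=\min\Bigl\{\frac{\gamma^2}{\chi},\frac{\Phi}{d}\Bigr\},\qquad Z_+=\max\Bigl\{\frac{\gamma^2}{\chi},\sum_e\bigl(\ell_e(d)+v_e(d)\bigr)\Bigr\}.$$
At $Z_-$ the edge costs are at least $\ell_e+v_e$, so the total equilibrium cost $d\,M(Z_-)$ is at least $\Phi$. Hence $M(Z_-)\ge Z_-$. At $Z_+$ the edge costs are at most $\ell_e+v_e$, so $M(Z_+)\le Z_+$. We bisect the interval $[Z_-,Z_+]$ while maintaining these two inequalities.

To bound the number of steps, let $c$ and $c'$ be the cost functions for two parameters in the interval, with equilibria $x$ and $x'$. Suppose that they differ by at most $\Delta$ on $[0,d]$ and have slopes at most $S$. Adding the two equilibrium conditions gives $\sum_e(c_e(x_e)-c'_e(x'_e))(x_e-x'_e)\le0$. Therefore
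$$\frac1S\sum_e\bigl(c_e(x_e)-c_e(x_e')\bigr)^2\le\sum_e\bigl(c_e(x_e)-c_e(x_e')\bigr)(x_e-x_e')\le|E|\,d\,\Delta.$$
The two values of $M$ thus differ by at most $|E|(\Delta+\sqrt{S|E|d\Delta})$.

The numbers $S$, $Z_+$ and $1/Z_-$ are at most exponential in the input size, and $\Delta$ is at most an exponential factor times the length of the current interval. After polynomially many steps, both $Z_+-Z_-$ and $|M(Z_+)-M(Z_-)|$ are at most $\varepsilon Z_-/2$. Then $Z=Z_-$ satisfies (4). ∎

This dependence on $\gamma$ and $\kappa$ is optimal up to a constant factor. The proof uses the concavity of the square root to make a single population split into many commodities of its own accord.

**Theorem 5.3.** *There is an absolute constant $c_0>0$ such that, with a single source-sink pair and variability at most $\kappa$, computing a $(1+c_0\chi)$-equilibrium is PPAD-hard.*

*Proof.* Consider the objectives $\ell+v/2$ and $\ell+v/4$. The first prefers $(1,0)$ to $(0,3)$, and the second has the opposite preference. This is a $1$-violation. Take the network that Theorem 4.5 builds from it, with its constant $\eta$. Let the constant $C\ge1$ bound the mean and the variance of every path at all loads. Write the objective of commodity $i$ as $F_i=\ell+v/(2\bar y_i)$, with $\bar y_i\in\{1,2\}$.

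Say that distinct commodities $i$ and $j$ *conflict* if $s_i$ can reach $t_j$ or $s_j$ can reach $t_i$. By Theorem 4.5(a), each commodity has boundedly many conflicts. We can thus greedily assign colors $\mathrm{col}(i)\in\{0,\dots,K-1\}$, with $K$ constant, so that conflicting commodities have different colors. Set
$$\delta=\frac{\eta}{4C},\qquad y_i=\bar y_i+\frac{\delta\,\mathrm{col}(i)}{K},\qquad \lambda=\frac{\delta^2}{96K^2C},\qquad\zeta=\frac{\lambda\eta}2.$$
Then $1\le y_i<3$, and conflicting commodities have $|y_i-y_j|\ge\delta/K$.

*The new network.* For now take $\gamma=1$ and ignore the bound on variability. Multiply all means and variances by $\lambda$, and add a source $s$ and a sink $t$.

For each $i$, add edges $(s,s_i)$ and $(t_i,t)$, each with mean $(3-y_i)/2$ and variance $y_i^2/2$. The mean of $(s,s_i)$ includes a further term $\pi_i$. This term is zero up to load $(1-\eta)d_i$, rises linearly to $4C\lambda$ at load $d_i$, and is constant afterwards. Finally, add a *bypass* edge $(s,t)$ with deterministic delay $3+3C\lambda$. The demand is $1+\sum_id_i$.

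Consider a flow in which every used path costs at most $\zeta$ more than the cheapest path. We claim that it induces a stable flow in the original network. Because of the bypass, and since $\zeta<C\lambda$, all used paths cost less than $3+4C\lambda$.

A path through $s_i$ and $t_j$ with $i\ne j$ costs at least
$$3+\sqrt{\frac{y_i^2+y_j^2}2}-\frac{y_i+y_j}2\ \ge\ 3+\frac{(y_i-y_j)^2}{24}\ \ge\ 3+4C\lambda,$$
so it is unused. Every used path other than the bypass therefore follows a route $p$ of some commodity $i$. If $(\ell_p,v_p)$ is the profile of $p$ before scaling, this path costs
$$3+\pi_i+\lambda\Bigl(\ell_p+\frac{v_p}{y_i+\sqrt{y_i^2+\lambda v_p}}\Bigr). \tag{5}$$
The denominator lies between $2\bar y_i$ and $2\bar y_i+3\delta$. Hence the term in parentheses lies between $F_i(\ell_p,v_p)-\eta/4$ and $F_i(\ell_p,v_p)\le 2C$.

The load on $(s,s_i)$ is less than $d_i$, since otherwise a used path would cost at least $3+4C\lambda$. It follows that the bypass is used. The load on $(s,s_i)$ also exceeds $(1-\eta)d_i$. Otherwise (5) would be at most $3+2C\lambda$, which is cheaper than the bypass by more than $\zeta$.

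Now compare (5) for a used route $p$ and the other route $q$ of commodity $i$. The term $\pi_i$ cancels, and we obtain
$$F_i(\ell_p,v_p)\le F_i(\ell_q,v_q)+\zeta/\lambda+\eta/4\le F_i(\ell_q,v_q)+\eta.$$
This proves the claim, so the flow yields a solution of the circuit.

*Restoring $\gamma$ and $\kappa$.* Let the integer constant $\bar\sigma$ bound the standard deviation of every edge. Divide all variances by $\gamma^2$, so that the objective $\ell+\gamma\sqrt v$ gives the same costs as before.

Let $\phi(z)$ be the largest number of edges on a path from $s$ to node $z$. Add $(\phi(z')-\phi(z))\,\bar\sigma/(\gamma\kappa)$ to the mean of every edge $(z,z')$. Each edge now has mean at least $\bar\sigma/(\gamma\kappa)$ and standard deviation at most $\bar\sigma/\gamma$, so the variability is at most $\kappa$. If no bound on the variability is required, omit this shift.

The shift raises the cost of every $s$-$t$ path by the same amount $\phi(t)\bar\sigma/(\gamma\kappa)$, and $\phi(t)$ is bounded by a constant. The cheapest path therefore costs at most $C'(1+1/(\gamma\kappa))=C'/\chi$, for an absolute constant $C'$. Set $c_0=\zeta/C'$. In a $(1+c_0\chi)$-equilibrium, every used path is within $\zeta$ of the cheapest one, and the claim applies. ∎

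## 6. Conclusion

We have determined the approximation threshold for equilibria under every monotone objective in our model. Unless PPAD has polynomial-time algorithms, no method achieves a constant factor below the one given by the best linear surrogate and the convex program of Beckmann et al. For mean-stdev agents with bounded variability, the best worst-case guarantee comes from ignoring risk. A single source-sink pair permits a better guarantee, but not an approximation scheme.

Three questions remain. (1) Is $5/4$ the exact threshold for a single source-sink pair? (2) Our hard instances use piecewise linear profiles with flat portions. What are the thresholds for affine or polynomial means and variances? (3) On which network topologies can mean-stdev equilibria be computed efficiently? Series-parallel networks are a natural first case.
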